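\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\p}{{\rm P}}
\newcommand{\E}{{\rm E}\,}
\def\cC{{\cal C}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}
\def\cX{{\cal X}}
\def\eps{\varepsilon}

\title{Superposition coding beyond the essentially less noisy class\\ of 2-receiver broadcast channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nair showed that superposition coding achieves the capacity region of a broadcast channel with an essentially less noisy receiver. We prove a new converse, and show that superposition coding remains optimal in a full neighbourhood of every nondegenerate channel of this kind, including those on the boundary of the class. This gives open sets of channels on which superposition coding is optimal although the UV outer bound is not tight. We also give a necessary and sufficient condition for Nair's formula to be the capacity region, for any input alphabet, when the first receiver's transition matrix is positive and has full row rank. Finally, we show that superposition coding can be suboptimal even when Marton's inner bound reduces to it.
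\end{abstract}

\section{Introduction}

Consider a binary input $X$ and two binary outputs with
\begin{equation}\label{eq:ex}
\p(Y=1|X=x)=\tfrac74\,\theta(1-x+\theta),\qquad \p(Z=1|X=x)=\theta(x+\theta),
\end{equation}
where $\theta>0$ is small. The first receiver sees $Y$. The second sees $Z$ with probability $c$, and an erasure otherwise. For small $c$ the first receiver is {\em less noisy} \cite{kom75}. The capacity region of a channel in which $Y$ is less noisy than $Z$ is the union $\cO$, over $V\to X\to(Y,Z)$, of the rate pairs with
\begin{equation}\label{eq:O}
R_2\le I(V;Z),\qquad R_1+R_2\le I(V;Z)+I(X;Y|V).
\end{equation}
Nair \cite{nai10} proved that this formula survives when $Y$ is only {\em essentially less noisy}, meaning that $I(V;Z)\le I(V;Y)$ is required only on a sufficient class of input distributions. Kim, Nachman and El Gamal \cite{kne16} extended it to {\em effectively less noisy} receivers. In both cases $\cO$ coincides with the superposition coding region $\cS$, which is obtained by adding to \eqref{eq:O} the constraint
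\begin{equation}\label{eq:S}
R_1+R_2\le I(X;Y).
\end{equation}

In our example $\cS=\cO$ holds exactly up to a threshold $c^*<1$. Just above $c^*$, even the UV outer bound \cite{nae07} is strictly larger than $\cS$. To our knowledge, all earlier proofs of the optimality of $\cS$, including \cite{elg79,nai10,kne16,nke16}, concern channels on which $\cS$ meets the UV bound. We show that $\cS$ is nevertheless the capacity region on an interval beyond $c^*$. This is an instance of a theorem for arbitrary alphabets (Theorem \ref{th:main}).

We then ask how far the formula \eqref{eq:O} itself extends. The UV bound is loose for some product and sum channels \cite{ggny14,gln26}, and it can be improved by auxiliary receivers \cite{gon22}. Marton's inner bound \cite{mar79} is also loose in general \cite{hll26}. Even so, under a regularity assumption, \eqref{eq:O} and the UV bound can be tight only when Marton's bound attains them (Theorem \ref{th:iff}).

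\subsection{Observation}

Suppose that a code operates near the boundary of $\cO$. Given the second message, its outputs are then nearly independent across time. Their marginals form a sequence of {\em labels}, which plays the part of the cloud centre $V^n$. For the first receiver this sequence is a state known to the encoder, as in the problem of Gel'fand and Pinsker \cite{gep80}. That receiver must either decode the labels, which gives \eqref{eq:S}, or pay a precoding penalty. We show that the penalty is {\em linear} in the amount by which \eqref{eq:S} is violated. A small violation is therefore never worth its price.

\begin{remark}
Comparing a receiver with an artificial one is the method of Gohari and Nair \cite{gon22}. Here the artificial receiver observes labels built from the code, and its noise is designed to imitate them. The extraction of labels is in the spirit of wringing \cite{ahl82} and of decompositions into near-product measures \cite{aus20}. Concave envelopes and dual functionals are used as in \cite{agn19}.
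\end{remark}

Section \ref{se:defn} contains the definitions. Section \ref{se:main} proves the new capacity theorem, and Section \ref{se:ex} applies it to \eqref{eq:ex}. Section \ref{se:iff} determines when \eqref{eq:O} is the capacity region. Section \ref{se:inc} compares the resulting classes and says what remains open.

\section{Definitions and Notation}
\label{se:defn}

A broadcast channel is given by two finite stochastic matrices, $A$ for $X\to Y$ and $B$ for $X\to Z$, with rows $A_x,B_x$. The encoder maps independent uniform messages $(M_1,M_2)$ to $X^n$. Receiver $Y$ decodes $M_1$ and receiver $Z$ decodes $M_2$. The capacity region $\cC$ depends only on $A$ and $B$, so we take $Y,Z$ conditionally independent given $X$. Logarithms are natural. Auxiliary variables are finite valued, and independent of the outputs given $X$.

Write $I_Y(q)$ for $I(X;Y)$ when $X\sim q$, and put $C_Y=\max I_Y$ and $D_Y(q\|p)=D(qA\|pA)$. The same notation is used for $Z$. The distributions $p(x|v)$ are the {\em posteriors} of $V$.

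Let $\cO(p)$ be the union of \eqref{eq:O} with $X\sim p$, and let $\cO'(p)$ be the same region with the receivers interchanged. The UV bound is $\cU=\bigcup_p\cO(p)\cap\cO'(p)$. Marton's region $\cM$ is the union of the pairs with $R_1\le I(U,W;Y)$, $R_2\le I(V,W;Z)$ and
\begin{equation}\label{eq:M}
R_1+R_2\le\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\end{equation}
These regions are closed and convex, with bounded auxiliary alphabets (for $\cM$ see \cite{goa12}), and
$$\cS\subseteq\cM\subseteq\cC\subseteq\cU\subseteq\cO .$$

For $\mu>0$ let $\Phi_\mu(p)$ be the maximum of $\mu I(V;Z)+I(X;Y|V)$ subject to $X\sim p$. It equals $\mu I_Z(p)$ plus the upper concave envelope of $I_Y-\mu I_Z$ at $p$. Put $\Phi_\mu=\max_p\Phi_\mu(p)$, and call any $V$ attaining it a {\em $\mu$-maximizer}. For $\mu\ge1$, $\Phi_\mu(p)$ and $\Phi_\mu$ are the maxima of $R_1+\mu R_2$ on $\cO(p)$ and on $\cO$.

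\begin{definition}
A stochastic matrix is {\em regular} if its entries are positive and its rows are linearly independent. A broadcast channel is regular if $A$ and $B$ are.
\end{definition}

For a regular channel, $I_Y$ and $I_Z$ are smooth and strictly concave on the closed simplex, and $D_Y(q\|p)$ and $D_Z(q\|p)$ are within constant factors of $\|q-p\|^2$. The maximizers $p_Y,p_Z,p_\mu$ of $I_Y,I_Z,\Phi_\mu(\cdot)$ are therefore unique. For $\lambda\ge1$ and $0\le\alpha\le1$ put
$$s(\lambda,\alpha)=\max_{p(v,x)}\ \alpha I(V;Y)+(\lambda-\alpha)I(V;Z)+I(X;Y|V).$$
If $p$ is the input distribution of a maximizer, then
\begin{equation}\label{eq:kkt}
I_Y(q)+\alpha D_Y(q\|p)+(\lambda-\alpha)D_Z(q\|p)\le s(\lambda,\alpha)\quad\text{for all }q .
\end{equation}
To see this, give $V$ a new value with posterior $q$ and small probability, and differentiate. Averaging shows that equality holds at the posteriors of the maximizer. In particular
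$$G_\mu(q)=\Phi_\mu-I_Y(q)-\mu D_Z(q\|p_\mu)$$
is nonnegative, and it vanishes at the posteriors of every $\mu$-maximizer.

\begin{definition}
In a regular channel, $Y$ is {\em extremally less noisy} than $Z$ if $I(V;Z)\le I(V;Y)$ for every $\mu>1$ and every $\mu$-maximizer $V$.
\end{definition}

\begin{remark}\label{re:eln}
This is equivalent to $\cS=\cO$. Indeed, a maximizer gives the boundary point $(I(X;Y|V),I(V;Z))$ of $\cO$. Any auxiliary variable placing this point in $\cS$ is again a maximizer, so it has input distribution $p_\mu$. The point is thus in $\cS$ exactly when $I(V;Z)\le I(V;Y)$. Hence the class contains all regular channels with an essentially or effectively less noisy receiver.
\end{remark}

\begin{definition}
Input distributions $q_1,\dots,q_k$, with $Q_v=q_vA$, are {\em separated} if for all $v\ne v'$ and all $x,x'$ the vectors $(A_x(y)/Q_v(y))_y$ and $(A_{x'}(y)/Q_{v'}(y))_y$ are not proportional.
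\end{definition}

Separation will exclude lossless precoding. We call a minimum of a smooth function on the simplex {\em nondegenerate} if the Hessian is positive definite on the smallest face containing it, and the derivative towards each vertex outside that face is positive.

\begin{definition}\label{de:nd}
A regular channel is {\em nondegenerate} if the following hold.
\begin{itemize}
\item[(a)] For some $\mu_0>1$, $D_Y(q\|p)\ge\mu_0D_Z(q\|p)$ for all $q$ and all $p$ near $p_Y$.
\item[(b)] $I_Y(p_Z)>I_Z(p_Z)$.
\item[(c)] If $\mu>1$ and some $\mu$-maximizer has $I(V;Y)=I(V;Z)>0$, then $G_\mu$ has finitely many zeros. They are separated, each is a nondegenerate minimum, and one of them satisfies $D_Y(q\|p_\mu)>D_Z(q\|p_\mu)$.
\end{itemize}
\end{definition}

\begin{remark}\label{re:a}
Writing $z=(q-p)A$, we have $D_Y(q\|p)=\int_0^1(1-t)\sum_y z(y)^2/(pA+tz)(y)\,dt$. By regularity, (a) therefore persists, with a smaller $\mu_0>1$, under small changes of $A$ and $B$. By the same formula, if $p_Y$ has full support it is enough to check (a) at $p=p_Y$. Note that (a) gives $I(V;Y)\ge\mu_0I(V;Z)$ whenever the input distribution is near $p_Y$.
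\end{remark}

\section{The capacity region near a channel with an extremally less noisy receiver}
\label{se:main}

\begin{theorem}\label{th:main}
Let $(A,B)$ be a nondegenerate channel in which $Y$ is extremally less noisy than $Z$. Then every channel on the same alphabets that is sufficiently close to $(A,B)$ has capacity region equal to the union of the rate pairs with
\begin{align*}
R_2&\le I(V;Z)\\
R_1+R_2&\le I(V;Z)+I(X;Y|V)\\
R_1+R_2&\le I(X;Y)
\end{align*}
over $V\to X\to(Y,Z)$.
\end{theorem}

The nearby channels need not have an extremally less noisy receiver.

\subsubsection*{The direct part}

This region is $\cS$, which superposition coding achieves on every channel \cite{cov72,mar79}.

\subsubsection*{The converse part}

We derive a new outer bound, Proposition \ref{pr:ob}, from two lemmas, and then deduce the theorem.

A {\em code sequence} for $(R_1,R_2)$ has rates tending to $(R_1,R_2)$, error probabilities tending to zero, and average input distributions $\bar p$ tending to a limit $p$, called its {\em composition}. Every point of $\cC$ has one. Below, $K$ denotes constants that do not depend on $n$ or on the code, and $K_0$ denotes constants that depend only on $A$. We use the Csisz\'ar sum identity \cite{csk78}, also in the form
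\begin{equation}\label{eq:cs}
I(T;E^n)-I(T;F^n)=\sum_i\big[I(T;E_i|E^{i-1},F_{i+1}^n)-I(T;F_i|E^{i-1},F_{i+1}^n)\big].
\end{equation}

Fix $\mu\geq1$ and an affine function $\ell$ with $G:=\ell-I_Y+\mu I_Z\ge0$. For $T\to X^n\to(Y^n,Z^n)$ define the {\em deficit}
$$\Delta(T)=n\ell(\bar p)-I(X^n;Y^n|T)+\mu I(X^n;Z^n|T).$$
Let $\pi_i^T$ be the law of $X_i$ given $(T,Y^{i-1},Z_{i+1}^n)$, and let
$$\Gamma(T)=\sum_iI(Z_{i+1}^n;Y_i|T,Y^{i-1})=\sum_iI(Y^{i-1};Z_i|T,Z_{i+1}^n).$$
The chain rule gives $I(X^n;Y^n|T)=\sum_i\E I_Y(\pi_i^T)+\Gamma(T)$, and likewise for $Z$. Hence
\begin{equation}\label{eq:def}
\Delta(T)=\sum_i\E G(\pi_i^T)+(\mu-1)\Gamma(T)\ge0 .
\end{equation}
Put $\Delta=\Delta(M_2)$. By Fano's inequality,
\begin{equation}\label{eq:km}
n(R_1+\mu R_2)\le I(X^n;Y^n|M_2)+\mu I(M_2;Z^n)+o(n)\le n\big[\mu I_Z(\bar p)+\ell(\bar p)\big]-\Delta+o(n).
\end{equation}
So far this is the standard converse, with its slack retained.

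From now on $\mu>1$. Let $\sigma_i$ and $\tau_i$ be the laws of $X_i$ given $(M_2,Y^{i-1})$ and given $(M_2,Z_{i+1}^n)$. If both matrices have linearly independent rows, Pinsker's inequality and \eqref{eq:def} give
\begin{equation}\label{eq:st}
\sum_i\E\big[\|\sigma_i-\pi_i^{M_2}\|^2+\|\tau_i-\pi_i^{M_2}\|^2\big]\le K\Gamma(M_2)\le K\Delta .
\end{equation}

\begin{lemma}\label{le:lab}
Let $A$ be regular. Take input distributions $q_1,\dots,q_k$, with $Q_v=q_vA$, and a map $\kappa$ from the simplex to $\{1,\dots,k\}$. Put
$$\gamma=\sum_i\p(\kappa(\sigma_i)\ne\kappa(\tau_i)),\qquad \zeta=\sum_i\E\|\sigma_i-q_{\kappa(\sigma_i)}\|^2 .$$
There is a variable $L^n$, generated from $(M_2,X^n)$ and independent randomness, and there are labels $V_1,\dots,V_n$ that are functions of $T=(M_2,L^n)$, such that
\begin{align*}
h&:=I(L^n;M_1|M_2)\le K(\Delta+\gamma),\\
\Lambda&:=\sum_i\E D(P_{Y_i|T,Y^{i-1}}\|Q_{V_i})\le K_0\zeta+K(\Delta+\gamma).
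\end{align*}
Here $K$ depends only on $A$, $\mu$ and $k$.
\end{lemma}

\begin{proof}
Put $J_i=\kappa(\sigma_i)$ and $J_i'=\kappa(\tau_i)$. Compute $\hat J_i$ in the same way as $J_i$, but from a conditionally independent copy of $Y^n$. Then $\sum_i\p(\hat J_i\ne J_i')=\gamma$. Independently for each $i$, let $L_i=\hat J_i$ with probability $1/2$, and let $L_i$ be uniform otherwise. Put $h_0=I(L^n;\hat J^n|M_2)$, which bounds both $h$ and $I(L^n;Y^n|M_2)$.

The labels $J_i'$ are functions of $(M_2,Z^n)$. Using the law that $L^n$ would have if $\hat J^n=J'^n$ as a reference measure, we get $I(L^n;\hat J^n|M_2,Z^n)\le\gamma\log(k+1)$. Therefore $I(L^n;Z^n|M_2)\ge h_0-K\gamma$. By \eqref{eq:def},
\begin{equation}\label{eq:dT}
0\le\Delta(T)=\Delta+I(L^n;Y^n|M_2)-\mu I(L^n;Z^n|M_2)\le\Delta+h_0-\mu(h_0-K\gamma).
\end{equation}
Since $\mu>1$, this gives $h_0\le K(\Delta+\gamma)$.

Let $V_i$ be the most likely value of $\hat J_i$ given $(M_2,L^{i-1})$. For a channel with distinct rows, concavity bounds the mutual information below by a constant times one minus the largest input probability. Thus
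$$\sum_i\p(V_i\ne\hat J_i)\le K\sum_iI(\hat J_i;L_i|M_2,L^{i-1})=Kh_0,$$
and so $\sum_i\p(V_i\ne J_i)\le Kh_0+2\gamma$. Pinsker's inequality gives $\sum_i\E\|P_{Y_i|T,Y^{i-1}}-\sigma_iA\|^2\le2I(L^n;Y^n|M_2)\le2h_0$. Now compare $P_{Y_i|T,Y^{i-1}}$ successively with $\sigma_iA$, $Q_{J_i}$ and $Q_{V_i}$. Since $A$ is positive, divergence is at most $K_0$ times squared distance, and the bound on $\Lambda$ follows.
\end{proof}

We record three consequences. First, $I(M_1;V^n)\le h$. Second, since $I(X^n;Y^n|T)\le H(M_1)$, Fano's inequality gives
\begin{equation}\label{eq:rate}
\sum_i\E D(A_{X_i}\|Q_{V_i})=I(X^n;Y^n|T)+\Lambda\le I(M_1;Y^n)+\Lambda+o(n).
\end{equation}
Third, the equality in \eqref{eq:dT} gives $\Delta(T)\le\Delta+h$. By \eqref{eq:def} and Pinsker's inequality,
\begin{equation}\label{eq:pi}
\Gamma(T)\le\frac{\Delta+h}{\mu-1},\qquad \sum_i\E\|\pi_i^T-q_{V_i}\|^2\le K_0(\Lambda+\Gamma(T)).
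\end{equation}

Next we define the artificial receiver. Put $b=1/\min A_x(y)$ and $m=2kb$. Define a kernel with outputs $0,1,\dots,k$ by
$$\xi(j|v,y)=\frac{Q_j(y)}{m\,Q_v(y)}\quad(1\le j\le k),\qquad \xi(0|v,y)=1-\sum_{j\ge1}\xi(j|v,y)\ge\tfrac12 .$$
Let $\xi_{v,x}=\sum_yA_x(y)\xi(\cdot|v,y)$. The average $\bar\xi=\sum_yQ_v(y)\xi(\cdot|v,y)$ does not depend on $v$, and all its entries are at least $1/m$. Given $(V,Y)$, draw $\Xi\sim\xi(\cdot|V,Y)$. Let $N=\Xi$ with probability $\eps$ and $N=V$ otherwise.

\begin{lemma}\label{le:gp}
Let $A$ be regular and let $q_1,\dots,q_k$ be separated. There is $c_1>0$ such that the following holds for all small $\eps$. For every $(U,V)\to X\to Y$ with $V\in\{1,\dots,k\}$, there is a label $v^*$ with
$$I(U;Y)-I(U;N)\le\E D(A_X\|Q_V)-\eps\,\E D(\xi_{V,X}\|\bar\xi)-c_1\p(V\ne v^*).$$
The constants are locally uniform in $(A,q_1,\dots,q_k)$.
\end{lemma}

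\begin{proof}
Let $R$ be the law of $Y$, and choose $v^*$ so that $Q_{v^*}$ is nearest to $R$. Put $Q_0(y)=Q_{v^*}(y)\xi(0|v^*,y)/\bar\xi(0)$, and
$$g_u(y)=\frac{\p(y|u)}{R(y)},\qquad t_u(j)=\sum_yQ_j(y)g_u(y),\qquad \tilde Q_{u,v}(y)=\frac{Q_v(y)g_u(y)}{t_u(v)} .$$
Both $g_u$ and $t_u$ take values in $[1/b,b]$. Let ${\cal D}=\E D(A_X\|\tilde Q_{U,V})$. Expanding the logarithm gives
$${\cal D}=\E D(A_X\|Q_V)-I(U;Y)+\E\log t_U(V).$$
Since $\sum_u\p(u)t_u(j)=1$ for each $j$, we have $I(U;N)\ge\E\log t_U(N)$. Hence
\begin{equation}\label{eq:gp1}
I(U;Y)-I(U;N)\le\E D(A_X\|Q_V)-{\cal D}-\eps\,\E\log\frac{t_U(\Xi)}{t_U(V)} .
\end{equation}

For $v=v^*$, the kernel $\xi(\cdot|v,\cdot)$ maps $\tilde Q_{u,v}$ to the distribution $\bar\xi(j)t_u(j)/t_u(v)$, and it maps $A_x$ to $\xi_{v,x}$. Data processing then gives
$$D(\xi_{v,x}\|\bar\xi)-\sum_j\xi_{v,x}(j)\log\frac{t_u(j)}{t_u(v)}\le D(A_x\|\tilde Q_{u,v}).$$
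For $v\ne v^*$ the left side is at most $\log(mb^2)$. So the right side of \eqref{eq:gp1} is at most
$$\E D(A_X\|Q_V)-\eps\,\E D(\xi_{V,X}\|\bar\xi)-(1-\eps){\cal D}+\eps\log(mb^2)\,\p(V\ne v^*).$$
It remains to prove ${\cal D}\ge c_2\p(V\ne v^*)$ for some $c_2>0$. We do so conditionally on each $U=u$.

Suppose this fails. Then there is a sequence of laws $R$ and conditional laws $P_u$ of $(V,X)$ along which the ratio of the two sides tends to zero. We allow $A$ and the $q_v$ to vary in a small compact neighbourhood too. Pass to a subsequence on which everything converges, $v^*$ is constant, and one pair $(v,x)$ with $v\ne v^*$ has $P_u(v,x)\ge P_u(V\ne v^*)/(k|\cX|)$. In the limit, $A_x=\tilde Q_{u,v}$. Also $A_{x'}=\tilde Q_{u,v'}$ for every $(v',x')$ in the support of the limiting $P_u$. So $A_x/Q_v$ and $A_{x'}/Q_{v'}$ are both proportional to $g_u$. Separation forces $v'=v$, and then $A_{x'}=A_x$. It follows that $g_u=A_x/R$, whence $R=Q_v$. This contradicts the choice of $v^*$, because $Q_{v^*}\ne Q_v$.
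\end{proof}

\begin{proposition}\label{pr:ob}
Let the channel be regular and $\mu>1$. Suppose that $G(q)\ge c_0\min_v\|q-q_v\|^2$ for all $q$, where $c_0>0$ and $q_1,\dots,q_k$ are separated. There is $\alpha_0>0$ such that, for $0\le\alpha\le\alpha_0$, every code sequence of composition $p$ satisfies
\begin{equation}\label{eq:ob}
R_1+\big(\alpha+(1-\alpha)\mu\big)R_2\le\alpha I_Y(p)+(1-\alpha)\big[\mu I_Z(p)+\ell(p)\big].
\end{equation}
For fixed $c_0$, the constant $\alpha_0$ is locally uniform in $(A,B,\mu,q_1,\dots,q_k)$ and does not depend on $\ell$.
\end{proposition}

\begin{proof}
Let $\kappa(q)$ be the index of the $q_v$ nearest to $q$. By \eqref{eq:def} and \eqref{eq:st}, the vectors $\sigma_i,\tau_i$ are within total mean square distance $K\Delta$ of $q_{\kappa(\pi_i^{M_2})}$. As the $q_v$ are distinct, $\zeta+\gamma\le K\Delta$. Apply Lemma \ref{le:lab}. Then $h$, $\Lambda$ and both quantities in \eqref{eq:pi} are at most $K\Delta$.

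Fix $\eps$ small enough for Lemma \ref{le:gp}, and with $\eps/(1-\eps)\le\min B_x(z)$. Generate $N_i$ from $(V_i,Y_i)$, independently for each $i$.

{\em Step 1: the labels are predictable.} Put $W_i=(Y^{i-1},N_{i+1}^n)$. Apply Lemma \ref{le:gp} conditionally on $W_i$, with $U=M_1$. This gives labels $v_i^*=v^*(W_i)$. With ${\cal E}=\sum_i\p(V_i\ne v_i^*)$, the identity \eqref{eq:cs} yields
$$I(M_1;Y^n)-I(M_1;N^n)\le\sum_i\E\big[D(A_{X_i}\|Q_{V_i})-\eps D(\xi_{V_i,X_i}\|\bar\xi)\big]-c_1{\cal E}.$$
On the other hand, convexity of divergence gives
$$I(M_1;N^n)\le I(M_1;V^n)+I(X^n;N^n|V^n)\le h+\eps\sum_i\E D(\xi_{V_i,X_i}\|\bar\xi).$$
Adding these and using \eqref{eq:rate}, we get $c_1{\cal E}\le h+\Lambda+o(n)\le K\Delta+o(n)$.

{\em Step 2: from $Y$ to $N$.} By \eqref{eq:cs}, $I(T;N^n)-I(T;Y^n)\le\sum_iI(T;N_i|W_i)$. We bound each term using the reference law $(1-\eps)\delta_{v_i^*}+\eps\bar\xi$, whose entries are at least $\eps/m$. The true law of $N_i$ given $(T,W_i)$ is $(1-\eps)\delta_{V_i}+\eps\sum_y\p(Y_i=y|T,W_i)\xi(\cdot|V_i,y)$. Hence, by Pinsker's inequality,
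$$\sum_iI(T;N_i|W_i)\le K{\cal E}+K\sum_i\E D(P_{Y_i|T,W_i}\|Q_{V_i}).$$
Let $S$ be the set of times at which $N_j$ is taken from $\Xi_j$. Note that $\Lambda=\E D(P_{Y^n|T}\|\prod_iQ_{V_i})$. Expanding this with $Y_S$ first gives
$$\Lambda\ge\E\sum_{i\notin S}D(P_{Y_i|T,S,Y_S,Y^{i-1}}\|Q_{V_i})\ge(1-\eps)\sum_i\E D(P_{Y_i|T,W_i}\|Q_{V_i}).$$
The last step uses two facts. The event $i\notin S$ is independent of $S\setminus\{i\}$, and $W_i$ can be generated from $(T,S\setminus\{i\},Y_{S\setminus\{i\}},Y^{i-1})$. Thus $I(T;N^n)\le I(T;Y^n)+K\Delta+o(n)$.

{\em Step 3: from $N$ to $Z$.} Put $W_i'=(N^{i-1},Z_{i+1}^n)$. Given $W_i'$, the channel $V_i\to Z_i$ has rows $H_v$ with entries at least $\min B_x(z)$. The channel $V_i\to N_i$ has rows $(1-\eps)\delta_v+\eps P_v$, for some distributions $P_v$. The former is a degraded version of the latter. To see this, fix any distribution $\Theta_0$ and consider the map
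$$\Theta_v\ \longmapsto\ H_v+\frac{\eps}{1-\eps}\Big(H_v-\sum_jP_v(j)\Theta_j\Big),\qquad 1\le v\le k .$$
By the choice of $\eps$ it preserves stochastic matrices, and a fixed point is a degrading kernel. So $I(V_i;Z_i|W_i')\le I(T;N_i|W_i')$. Since $N^{i-1}$ is generated from $(T,Y^{i-1})$, \eqref{eq:cs} and \eqref{eq:pi} give
$$I(T;Z^n)-I(T;N^n)\le\sum_iI(T;Z_i|V_i,W_i')\le\sum_i\E D_Z(\pi_i^T\|q_{V_i})\le K\Delta .$$

{\em Step 4.} We have $I(M_2;Z^n)\le I(T;Z^n)$ and $I(T;Y^n)\le I(M_2;Y^n)+h$. Steps 2 and 3 therefore give $I(M_2;Z^n)\le I(M_2;Y^n)+K\Delta+o(n)$. Consequently
$$n(R_1+R_2)\le I(X^n;Y^n|M_2)+I(M_2;Z^n)+o(n)\le nI_Y(\bar p)+K\Delta+o(n).$$
Add $\alpha$ times this inequality to $1-\alpha$ times \eqref{eq:km}. For $\alpha\le\alpha_0:=1/(1+K)$ the coefficient of $\Delta$ is nonpositive, which proves \eqref{eq:ob}. All the constants used have the stated uniformity.
\end{proof}

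\begin{proof}[Proof of Theorem \ref{th:main}]
If the nonnegativity of the rates is dropped, $\cS$ becomes a closed convex set whose outer normals are multiples of $(1,\lambda)$, $1\le\lambda\le\infty$. By the minimax theorem, its support function is $\min_\alpha s(\lambda,\alpha)$.

Suppose that the theorem fails. Then there are channels $(A_j,B_j)\to(A,B)$, weights $\lambda_j\ge1$ and achievable pairs with
\begin{equation}\label{eq:viol}
R_1+\lambda_jR_2>\min_\alpha s_j(\lambda_j,\alpha)=s_j(\lambda_j,\alpha_j).
\end{equation}
Let $V_j$ be a $\lambda_j$-maximizer for the $j$th channel, with at most $|\cX|$ values. As $\cC\subseteq\cO$, \eqref{eq:viol} forces $I(V_j;Y)<I(V_j;Z)$. Along a subsequence, $\lambda_j\to\lambda\in[1,\infty]$, $\alpha_j\to\alpha$ and $V_j\to V$, with $I(V;Y)\le I(V;Z)$.

If $\lambda=\infty$, then $I(V;Z)=C_Z$. So $X\sim p_Z$ and $V$ determines $X$, contradicting (b). Hence $\lambda<\infty$ and $V$ is a $\lambda$-maximizer. By Remark \ref{re:a}, $p_\lambda\ne p_Y$. This excludes $\lambda=1$, since $\cS=\cO$ gives $\Phi_1=C_Y$ and $p_1=p_Y$. It also excludes $I(V;Z)=0$, for then $V$ is independent of $X$ and again $p_\lambda=p_Y$. Thus $I(V;Y)=I(V;Z)>0$, and (c) applies with $\mu=\lambda$.

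The limit $\alpha$ minimizes $s(\lambda,\cdot)$, so $s(\lambda,\alpha)\le\Phi_\lambda$. The variable $V$ gives the value $\Phi_\lambda$ for every $\alpha$, so it attains $s(\lambda,\alpha)$. Apply \eqref{eq:kkt} at a zero of $G_\lambda$ with $D_Y(q\|p_\lambda)>D_Z(q\|p_\lambda)$. This shows that $\alpha=0$.

Let $p^j$ be the input distribution of a maximizer of $s_j(\lambda_j,\alpha_j)$. Then $p^j\to p_\lambda$. For the $j$th channel put $\mu_j=(\lambda_j-\alpha_j)/(1-\alpha_j)$ and
$$\ell_j(q)=\frac{s_j(\lambda_j,\alpha_j)-\alpha_j\big[I_Y(q)+D_Y(q\|p^j)\big]-(\lambda_j-\alpha_j)\big[I_Z(q)+D_Z(q\|p^j)\big]}{1-\alpha_j}.$$
Both brackets are affine in $q$. By \eqref{eq:kkt}, $G^j=\ell_j-I_Y+\mu_jI_Z$ is nonnegative, and $G^j\to G_\lambda$ in $C^2$.

Nondegenerate minima persist under such perturbations. Near each zero $q_v$ of $G_\lambda$, the function $G^j$ has a local minimum $q_v^j\to q_v$ in the same face, with uniform quadratic growth. Away from these zeros, $G^j$ is bounded away from zero. So $G^j(q)\ge c_0\min_v\|q-q_v^j\|^2$ with $c_0$ independent of $j$.

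For large $j$, Proposition \ref{pr:ob} now applies with $\alpha=\alpha_j$. The left side of \eqref{eq:ob} is $R_1+\lambda_jR_2$. Its right side is at most $s_j(\lambda_j,\alpha_j)$, because divergences are nonnegative. This contradicts \eqref{eq:viol}.
\end{proof}

\section{A class of binary input channels on which the UV bound is not tight}
\label{se:ex}

In this section $X$ is binary, and an input distribution is identified with $q=\p(X=1)$. Put $k_Y=-I_Y''$ and $k_Z=-I_Z''$.

\begin{lemma}\label{le:bin}
Consider a regular channel with $X$ and $Y$ binary, in which $k_Y/k_Z$ is strictly increasing. Then condition (b) of Definition \ref{de:nd} implies condition (c).
\end{lemma}

\begin{proof}
Since $G_\mu''=k_Y-\mu k_Z$, there is $t$ such that $G_\mu$ is strictly concave on $[0,t]$ and strictly convex on $[t,1]$. A maximizer with $I(V;Z)>0$ has at least two posteriors. So $t>0$, and the zeros of $G_\mu$ are $0$ and one point $q_*\in[t,1]$.

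If $q_*=1$, then $V$ determines $X$ and $p_\mu=p_Z$, so (b) contradicts $I(V;Y)=I(V;Z)$. If $q_*=t<1$, then $G_\mu(t)=G_\mu'(t)=0$, and concavity gives $G_\mu(0)<0$. Hence $t<q_*<1$ and $G_\mu''(q_*)>0$. Concavity also gives $G_\mu'(0)>0$.

Let $\omega_0,\omega_1,\omega_*$ be the log-odds of $A_0,A_1,q_*A$. Then $\omega_*$ lies strictly between the other two. The sets $\{0,\omega_1-\omega_0\}$ and $\{\omega_0-\omega_*,\omega_1-\omega_*\}$ are therefore disjoint, which is separation.

Finally, $D_Y(\cdot\|p_\mu)-D_Z(\cdot\|p_\mu)$ has average zero over the posteriors of $V$. If it were positive at neither $0$ nor $q_*$, it would vanish at both. It also has a double zero at $p_\mu$, so its second derivative $k_Y-k_Z$ would vanish twice. This is impossible.
\end{proof}

Let $Z_c$ equal $Z$ with probability $c$ and an erasure otherwise.

\begin{theorem}\label{th:ex}
For every sufficiently small $\theta$ in \eqref{eq:ex}, there are $0<c^*<c^{**}<1$ such that the channel $X\to(Y,Z_c)$ satisfies $\cC=\cS\ne\cU$ for all $c\in(c^*,c^{**})$. The same holds for all channels sufficiently close to any one of these.
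\end{theorem}

\begin{proof}
We use Claim \ref{cl:ex} in the Appendix. Let $c^*$ be the infimum of $I(V;Y)/I(V;Z)$ over all $\nu>0$ and all $\nu$-maximizers of \eqref{eq:ex} with $I(V;Z)>0$. Then $c^*<1$ by the claim, and $c^*>0$ by regularity. For every $V$, with posterior $\pi$, condition (a) gives
$$\nu I(V;Z)+I(X;Y|V)\le\E[\nu D_Z(\pi\|p_Y)+I_Y(\pi)]\le C_Y-(\mu_0-\nu)\E D_Z(\pi\|p_Y).$$
So only $\nu\ge\mu_0$ occurs in the infimum. By (b) the ratio exceeds $1$ for large $\nu$. By (a) it exceeds $1$ when $\nu$ is bounded and $I(V;Z)$ is small. The infimum is therefore attained, by a $\nu^*$-maximizer $V^*$ with input distribution $p^*\in(0,1)$.

A $\mu$-maximizer for $(Y,Z_c)$ is a $c\mu$-maximizer for $(Y,Z)$. Hence $Y$ is extremally less noisy than $Z_{c^*}$. Conditions (a) and (b) survive the erasures, and (c) follows from Lemma \ref{le:bin}. Theorem \ref{th:main} gives $\cC=\cS$ for all channels near $(Y,Z_{c^*})$.

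For $c\in(c^*,1)$ consider $r_c=(I(X;Y|V^*),\,cI(V^*;Z))$. This point lies in $\cO(p^*)$, and by Remark \ref{re:eln} it is not in $\cS$. Its coordinates satisfy
$$R_1=I_Y(p^*)-I(V^*;Y),\qquad R_1+R_2=I_Y(p^*)+(c-c^*)I(V^*;Z).$$
By Claim \ref{cl:ex} there is $q$ with $c^*I_Z(q)>I_Y(q)$. Let $U$ have posterior $q$ with a small fixed probability, and posteriors $0$ and $1$ otherwise, so that $X\sim p^*$. Then $I(U;Y)>R_1$ and $I(U;Y)+I(X;Z_{c^*}|U)>I_Y(p^*)$. So $r_c\in\cO'(p^*)$ for $c$ close to $c^*$, and $r_c\in\cU\setminus\cS$. The last assertion follows because $\cS$ and $\cU$ vary continuously with the channel.
\end{proof}

\section{The channels whose capacity region is given by the less noisy formula}
\label{se:iff}

For positive $A$, let $\beta_q(x|y)=q(x)A_x(y)/(qA)(y)$ be the backward channel. Define the continuous pseudometric
$$d(q,q')=\min_\varsigma\max_{x,y}|\beta_q(x|y)-\beta_{q'}(\varsigma(x)|y)|,$$
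where $\varsigma$ runs over the permutations of $\cX$.

\begin{theorem}\label{th:iff}
Let $A$ be regular and $B$ arbitrary. The following are equivalent.
\begin{itemize}
\item[$(i)$] The capacity region is given by \eqref{eq:O}, that is, $\cC=\cO$.
\item[$(ii)$] $\cM=\cO$.
\item[$(iii)$] $\Phi_1=C_Y$, and for each $\mu>1$ there are a $\mu$-maximizer $V$ and a function $W$ of $V$ such that $I(W;Z)\le I(W;Y)$ and any two posteriors of $V$ with the same value of $W$ are at $d$-distance zero.
\end{itemize}
If $B$ is also regular, then $\cC=\cU$ if and only if $\cM=\cU$.
\end{theorem}

An essentially less noisy receiver satisfies $(iii)$ with $W=V$.

\subsubsection*{The direct part}

When $W$ is a function of $V$,
\begin{equation}\label{eq:id}
I(U;Y|W)-I(U;V|W)=I(X;Y|V)-I(X;Y|U,V)-I(U;V|Y,W).
\end{equation}
Assume $(iii)$. Let $U=\varsigma_V(X)$, with the permutations $\varsigma_v$ chosen so that the law of $U$ given $(Y,V)$ depends only on $(Y,W)$. The last two terms of \eqref{eq:id} vanish, so $(I(X;Y|V),I(V;Z))\in\cM$. Thus $\cM$ and $\cO$ have the same maximum of $R_1+\mu R_2$ for $\mu>1$. For $\mu\le1$ both maxima equal $C_Y$. This proves $(ii)$, which implies $(i)$. Likewise, $\cM=\cU$ implies $\cC=\cU$.

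\subsubsection*{The converse part}

\begin{lemma}\label{le:d}
Let $A$ be regular. Given $(U,V)\to X\to Y$ and distributions $q_v$ with $Q_v=q_vA$, put
$$\Psi=I(U;V|Y)+I(X;Y|U,V)+\E D(P_{Y|V}\|Q_V)=\E D(A_X\|Q_V)-I(U;Y)+I(U;V).$$
For each $\rho>0$ there is $\delta>0$, depending only on $A$ and $\rho$, such that $\Psi\le\delta$ implies $\E d(q_V,q^*)\le\rho$ for some $q^*$.
\end{lemma}

\begin{proof}
Let $r_v$ be the posterior of $V=v$. Then $\Psi=\E\Psi_V$, where
$$\Psi_v=\sum_y\p(y|v)D(P_{U|y,v}\|P_{U|y})+I(X;Y|U,V=v)+D(r_vA\|Q_v).$$
The last term controls $\|r_v-q_v\|$. By Markov's inequality, it suffices to show that $d(r_v,r_{v'})\to0$ along any sequence of laws and values with $\Psi_v+\Psi_{v'}\to0$.

Since the rows of $A$ are distinct, the second term of $\Psi_v$ provides a function $f$ with $\p(X\ne f(U)|V=v)\to0$. Similarly there is $f'$ for $v'$. The pair $\bar U=(f(U),f'(U))$ has a fixed finite alphabet, so we may pass to subsequential limits, with $r_v\to r$ and $r_{v'}\to r'$. By the first terms and the positivity of $A$, the limiting law of $\bar U$ given $Y=y$ is the same under $v$ and under $v'$. In the limit, $X$ is the first coordinate of $\bar U$ under $v$, and the second under $v'$. So there are constants $w_{xx'},w'_{xx'}$ with
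$$\p(\bar U=(x,x')|y)=w_{xx'}\frac{A_x(y)}{(rA)(y)}=w'_{xx'}\frac{A_{x'}(y)}{(r'A)(y)} .$$
As the rows are distinct, the pairs $(x,x')$ of positive probability form a matching between the supports of $r$ and $r'$. On matched pairs, $\beta_r(x|\cdot)=\beta_{r'}(x'|\cdot)$. Hence $d(r,r')=0$.
\end{proof}

\begin{proposition}\label{pr:mar}
Let $A$ be regular and $1<\mu<\infty$. If a code sequence of composition $p$ has $R_1+\mu R_2=\Phi_\mu(p)$, then $(R_1,R_2)\in\cM$.
\end{proposition}

\begin{proof}
Choose $\ell$, depending on $n$, with $\mu I_Z(\bar p)+\ell(\bar p)\le\Phi_\mu(\bar p)+1/n$. Then \eqref{eq:km} gives $\Delta=o(n)$. Fix a small $\eps>0$. We write $o_\eps(1)$ for quantities whose upper limit in $n$ tends to zero with $\eps$.

{\em Step 1: labels.} Let $\tilde Z$ be a copy of $Y$ or of $Z$, each with probability $1/2$, with the choice revealed. Its matrix has linearly independent rows. Let $\tilde\Delta$ be the deficit of the pair $(Y,\tilde Z)$ with parameter $\tilde\mu=2\mu/(1+\mu)>1$ and affine function $\ell/(1+\mu)$. Then $(\Delta-\tilde\Delta)/\tilde\mu$ is the deficit of the pair $(\tilde Z,Z)$ with parameter $(1+\mu)/2$ and affine function $\ell/2$. Both deficits are nonnegative by \eqref{eq:def}, so $\tilde\Delta=o(n)$. Thus \eqref{eq:st}, applied to $(Y,\tilde Z)$, gives $\sum_i\E\|\sigma_i-\tau_i\|=o(n)$.

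Let $\kappa$ quantize by a cubic grid of side $\eps$, with one point $q_v$ in each cell that meets the simplex. Then $k\le(2+1/\eps)^{|\cX|}$ and $\zeta\le|\cX|\eps^2n$. Averaging over shifts of the grid shows that some shift has $\gamma=o(n)$. Lemma \ref{le:lab}, for $(Y,\tilde Z)$, gives $T$ and $V^n$ with $h=o(n)$ and $\Lambda\le K_0\eps^2n+o(n)$. The consequences \eqref{eq:rate} and \eqref{eq:pi} hold for the original channel.

{\em Step 2: $Y^n$ determines the labels up to $d$.} Order the coordinates by independent uniform times $s_j\in[0,1]$. Let $W_i(s)$ consist of the times $s_j$ with $j\ne i$, together with $Y_j$ for $s_j<s$ and $V_j$ for $s_j>s$. Let $\Psi_i(s)$ be the quantity $\Psi$ for $(M_1,V_i,X_i)$, conditioned on $W_i(s)$. Apply \eqref{eq:cs} in this order, and use \eqref{eq:rate}:
$$\int_0^1\sum_i\Psi_i(s)\,ds=\sum_i\E D(A_{X_i}\|Q_{V_i})-I(M_1;Y^n)+I(M_1;V^n)\le\Lambda+h+o(n).$$
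So some $s\in[1-\eps,1]$ has $\frac1n\sum_i\Psi_i(s)=o_\eps(1)$. Put $S=\{j:s_j>s\}$. Lemma \ref{le:d} gives estimates $q_i^*$, which are functions of $(S,Y^n,V_S)$, with $\frac1n\sum_i\E d(q_{V_i},q_i^*)=o_\eps(1)$. Also $H(V_S|S)\le n\eps\log k=n\,o_\eps(1)$.

Fix $\rho>0$ and a finite $\rho$-net for $d$, with $J$ points. For $r\in[\rho,2\rho]$, let $c(q)$ be the first net point within distance $r$ of $q$. If $r$ is uniform, then $c(q)\ne c(q')$ with probability at most $Jd(q,q')/\rho$. Choose $r$ accordingly and put $C_i=c(q_{V_i})$. Fano's inequality gives
$$H(C^n|Y^n)\le H(V_S|S)+H(C^n|S,Y^n,V_S)=n\,o_\eps(1).$$

{\em Step 3: Marton's auxiliary variables.} Take $i$ uniform, and put $W=(i,C^n,Y^{i-1},Z_{i+1}^n)$, $V=(T,W)$ and $X=X_i$. By Fano's inequality, $h=o(n)$ and $\Gamma(T)=o(n)$,
$$R_1\le I(X;Y|V)+o(1),\qquad R_2\le\tfrac1nI(T;Z^n)+o(1)\le I(V;Z)+o(1).$$
The sum identity also gives
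\begin{align*}
I(T;Z^n)&\le I(C^n;Y^n)+H(C^n|Y^n)+I(T;Z^n|C^n)\\
&\le\sum_i\big[I(C^n,Y^{i-1};Y_i)+I(Z_{i+1}^n;Y_i|C^n,Y^{i-1})+I(T;Z_i|C^n,Y^{i-1},Z_{i+1}^n)\big]+n\,o_\eps(1).
\end{align*}
Hence $R_2\le I(W;Y)+I(V;Z|W)+o_\eps(1)$.

The posterior of $V$ is $\pi_i^T$, and \eqref{eq:pi} gives $\E d(\pi_i^T,C_i)\le2\rho+o_\eps(1)$. Let $U=\varsigma_V(X)$, where $\varsigma_V$ attains this distance. The law of $U$ given $(Y,V)$ is then within that distance of $\beta_{C_i}(\cdot|Y)$, which depends only on $(Y,W)$. By uniform continuity of entropy, $I(U;V|Y,W)$ tends to zero as $n\to\infty$, $\eps\to0$ and $\rho\to0$, in that order. Moreover $I(X;Y|U,V)=0$. By \eqref{eq:id}, all constraints of $\cM$ hold up to a vanishing error. Since $\cM$ is closed, the proposition follows.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{th:iff}]
Assume $(i)$. Since $(\Phi_1,0)\in\cO$, we have $\Phi_1=C_Y$. For $\mu>1$, take a code sequence with $R_1+\mu R_2=\Phi_\mu$. By \eqref{eq:km} its composition satisfies $\Phi_\mu(p)=\Phi_\mu$. So Proposition \ref{pr:mar} places this pair in $\cM$, by some $(U,V,W)$. Absorb $W$ into $V$. Then \eqref{eq:M} and \eqref{eq:id} give
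$$\Phi_\mu\le\mu I(V;Z)+I(X;Y|V)-\big[I(W;Z)-I(W;Y)\big]_+-I(X;Y|U,V)-I(U;V|Y,W).$$
Hence $V$ is a maximizer and the last three terms vanish. Lemma \ref{le:d}, applied for each value of $W$ with $q_v$ the posteriors, gives $(iii)$.

Now let $B$ be regular and $\cC=\cU$. Let $r\in\cU$ maximize $R_1+\lambda R_2$, where $\lambda>1$, and take a code sequence for $r$ of composition $p$. By \eqref{eq:km} and its mirror image, $r\in\cO(p)\cap\cO'(p)$, and $r$ maximizes $R_1+\lambda R_2$ there. This stays true if negative rates are allowed, since such points are dominated by $(I_Y(p),0)$ or $(0,I_Z(p))$.

The two extended sets are convex and have a common interior point. So $(1,\lambda)$ is the sum of a normal $(x,y)$ to the first at $r$ and a normal $(x',y')$ to the second. Here $0\le x\le y$ and $x'\ge y'$, so $y>x$. If $x>0$, Proposition \ref{pr:mar} with $\mu=y/x$ gives $r\in\cM$. If $x=0$, then $R_2=I_Z(p)$. This forces $V$ to determine $X$, so $R_1=0$ and again $r\in\cM$. The case $\lambda<1$ is symmetric, and continuity of support functions gives $\cM=\cU$.
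\end{proof}

\section{On inclusion relationships between the classes}
\label{se:inc}

The essentially less noisy, effectively less noisy and essentially more capable channels all satisfy $\cS=\cU$. In general,
$$\cS=\cU\ \Longrightarrow\ \cS=\cC\ \Longrightarrow\ \cS=\cM .$$
The two outer conditions are the natural computable candidates for a characterization of the middle one. Neither of them works.

\begin{claim}
\begin{itemize}
\item[$(i)$] $\cS=\cC$ does not imply $\cS=\cU$.
\item[$(ii)$] $\cS=\cM$ does not imply $\cS=\cC$.
\end{itemize}
\end{claim}

\begin{proof}
Part $(i)$ is Theorem \ref{th:ex}.

Part $(ii)$: Huang, Liu and Liu \cite{hll26} proved that there is a finite channel whose two-letter Marton sum rate exceeds twice its one-letter Marton sum rate $M$. By continuity we may take its entries positive. Choose $\eps>0$ so that the two-letter sum rate exceeds $2(M+2\eps)$. For $\alpha\in[0,1]$, $\bar\alpha=1-\alpha$ and reference laws $Q_Y,Q_Z$, put
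$$F=\alpha D(P_Y\|Q_Y)+\bar\alpha D(P_Z\|Q_Z)+I(U;Y)+I(V;Z)-I(U;V).$$
For any channel, the right side of \eqref{eq:M} is at most the average of $F$ over the values of $W$. By the minimax theorem of \cite{ggny14}, there is $\alpha$ for which replacing the minimum in \eqref{eq:M} by $\alpha I(W;Y)+\bar\alpha I(W;Z)$ leaves the maximum equal to $M$. Let $Q_Y,Q_Z$ be the output laws of a maximizer. The argument for \eqref{eq:kkt} gives $F\le M$ for all $(U,V,X)$.

Take the enlarged channel of Claim \ref{cl:idle} in the Appendix, and put $t=2\log a+M+\eps$. Choose a large integer $H$ and $\eta\in(0,1)$ with
$$C:=(1-\eta)\log H=\log(1/\eta)+t .$$
Replace the idle input by $H$ new inputs. With probability $1-\eta$, a new input is delivered to both receivers without noise, on new output symbols. With probability $\eta$ it acts as the idle input. As reference laws take the outputs $Q_Y'',Q_Z''$ produced by a uniform new input, and call the resulting functional $F''$.

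Let $J=0$ if the output symbols are new and $J=1$ otherwise. Both receivers know $J$. Let $\delta$ be the probability of an active input. Conditioning on $J$ gives
$$F''\le\E D(P_{J|X}\|{\rm Bern}(\eta))+\p(J=0)\log H+\p(J=1)F'_{J=1}\le\delta\log\frac1\eta+(1-\delta)C+\delta t=C .$$
So Marton's sum rate is at most $C$. The new inputs alone put $(0,C)$ and $(C,0)$ in $\cS$. Hence $\cS=\cM=\{R_1+R_2\le C\}$.

Now apply Marton's bound to blocks of two letters. With probability $1-\delta$, send two uniform new inputs and include them in $W$. With probability $\delta$, use the good two-letter distribution of the original channel, with uniform link symbols appended to $U$ and $V$. Include the choice between these cases in $W$. The output laws are within $O(\delta)$ of the product reference laws, and so within divergence $O(\delta^2)$ of them. The sum rate is therefore at least
$$2(1-\delta)C+2\delta\big[\log(1/\eta)+2\log a+M+2\eps\big]-O(\delta^2)=2C+2\delta\eps-O(\delta^2).$$
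For small $\delta$ this exceeds $2C$, so $\cC\ne\cS$.
\end{proof}

\begin{remark}
We have not found a computable necessary and sufficient condition for $\cS=\cC$. The neighbourhood in Theorem \ref{th:main} is not explicit, and we do not determine whether $\cS=\cM$ implies $\cS=\cC$ for binary inputs. The proof of Theorem \ref{th:iff} uses the regularity of $A$, and we make no claim without it.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ahl82} R. Ahlswede, An elementary proof of the strong converse theorem for the multiple-access channel, {\em J. Combin. Inform. System Sci.} 7 (1982).
\bibitem{agn19} V. Anantharam, A. Gohari and C. Nair, On the evaluation of Marton's inner bound for two-receiver broadcast channels, {\em IEEE Trans. Inf. Theory} 65 (2019).
\bibitem{aus20} T. Austin, Multi-variate correlation and mixtures of product measures, arXiv:1809.10272.
\bibitem{cov72} T. Cover, Broadcast channels, {\em IEEE Trans. Inf. Theory} 18 (1972).
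\bibitem{csk78} I. Csisz\'ar and J. K\"orner, Broadcast channels with confidential messages, {\em IEEE Trans. Inf. Theory} 24 (1978).
\bibitem{elg79} A. El Gamal, The capacity of a class of broadcast channels, {\em IEEE Trans. Inf. Theory} 25 (1979).
\bibitem{gep80} S. Gel'fand and M. Pinsker, Coding for channel with random parameters, {\em Probl. Control Inf. Theory} 9 (1980).
\bibitem{ggny14} Y. Geng, A. Gohari, C. Nair and Y. Yu, On Marton's inner bound and its optimality for classes of product broadcast channels, {\em IEEE Trans. Inf. Theory} 60 (2014).
\bibitem{goa12} A. Gohari and V. Anantharam, Evaluation of Marton's inner bound for the general broadcast channel, {\em IEEE Trans. Inf. Theory} 58 (2012).
\bibitem{gln26} A. Gohari, Y. Liu and C. Nair, The capacity region for classes of sum-broadcast channels, arXiv:2606.12839.
\bibitem{gon22} A. Gohari and C. Nair, Outer bounds for multiuser settings: the auxiliary receiver approach, {\em IEEE Trans. Inf. Theory} 68 (2022).
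\bibitem{hll26} M. Huang, Y. Liu and Y. Liu, Sub-optimality of Marton's inner bound for the two-receiver broadcast channel, arXiv:2608.19869.
\bibitem{kne16} H. Kim, B. Nachman and A. El Gamal, Superposition coding is almost always optimal for the Poisson broadcast channel, arXiv:1508.04228.
\bibitem{kom75} J. K\"orner and K. Marton, Comparison of two noisy channels, in {\em Topics in Information Theory} (Keszthely, 1975), North-Holland, 1977.
\bibitem{mar79} K. Marton, A coding theorem for the discrete memoryless broadcast channel, {\em IEEE Trans. Inf. Theory} 25 (1979).
\bibitem{nai10} C. Nair, Capacity regions of two new classes of 2-receiver broadcast channels, arXiv:0901.0595.
\bibitem{nae07} C. Nair and A. El Gamal, An outer bound to the capacity region of the broadcast channel, {\em IEEE Trans. Inf. Theory} 53 (2007).
\bibitem{nke16} C. Nair, H. Kim and A. El Gamal, On the optimality of randomized time division and superposition coding for the broadcast channel, {\em Proc. IEEE Information Theory Workshop}, 2016.
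\end{thebibliography}

\appendix
\section*{Appendix}

\begin{claim}\label{cl:ex}
For all sufficiently small $\theta$, the channel \eqref{eq:ex} has the following properties.
\begin{enumerate}
\item It is regular, $k_Y/k_Z$ is strictly increasing, and (a) and (b) hold.
\item For some $\nu>1$, a $\nu$-maximizer has $I(V;Y)<I(V;Z)$.
\item The number $c^*$ of Section \ref{se:ex} satisfies $c^*I_Z(q)>I_Y(q)$ for some $q$.
\end{enumerate}
\end{claim}

\begin{proof}
Regularity is clear. The logarithmic derivative of $k_Y/k_Z$ is $\frac1{q+\theta}+\frac1{1-q+\theta}-O(\theta)>0$. As $\theta\to0$, uniformly on $[0,1]$,
$$I_Y(q)/\theta\to f(q)=-\tfrac74(1-q)\log(1-q),\qquad I_Z(q)/\theta\to g(q)=-q\log q .$$
By concavity, the derivatives converge locally uniformly in $(0,1)$. Thus $p_Y\to1-1/e$ and $p_Z\to1/e$. Condition (b) follows from $f(1/e)>0.50>g(1/e)$.

Put $\mu_1=D_Y(0\|p_Y)/D_Z(0\|p_Y)$, which tends to $\frac{7}{4(e-1)}>1$. The function $D_Y(\cdot\|p_Y)-\mu_1D_Z(\cdot\|p_Y)$ vanishes at $0$ and has a double zero at $p_Y$. By Rolle's theorem, the only sign change of its second derivative lies in $(0,p_Y)$. It is concave before that point and convex after it, so it is nonnegative. With Remark \ref{re:a}, this gives (a) and proves Part 1.

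For Part 2 take $\nu=\frac74(\frac43\log4-1)\approx1.4847$. The function $f-\nu g$ is first convex and then concave, and its tangent at $q=3/4$ passes through the origin. Its concave envelope is this tangent on $[0,3/4]$ and the function itself on $[3/4,1]$. The limiting problem therefore has a unique optimal law of posteriors. It is supported on $0$ and $3/4$, and its mean $p$ satisfies
$$\log\frac{3}{4p}=1-\frac{4f(3/4)}{3\nu},\qquad p\approx0.4757 .$$
The limiting values of $I(V;Y)/\theta$ and $I(V;Z)/\theta$ are
$$f(p)-\tfrac{4p}3f(\tfrac34)\approx0.2078,\qquad g(p)-\tfrac{4p}3g(\tfrac34)\approx0.2166 .$$
By uniform convergence and uniqueness, the strict inequality persists for small $\theta$.

For Part 3, any $\nu$-maximizer has $I_Y(p)+\nu I_Z(p)\ge\max\{C_Y,\nu C_Z\}$. So $I_Y(p)\ge C_Y/2$ or $I_Z(p)\ge C_Z/2$, and $p$ is bounded below independently of $\theta$ and $\nu$. Since $k_Y\ge\theta$, we have $D_Y(q\|p)\ge\theta(q-p)^2/2$. The chi-square bound gives $D_Z(q\|p)\le2\theta(q-p)^2/p$. Hence $c^*\ge p^*/4$ is bounded below independently of $\theta$. Finally, $I_Z'(0)/I_Y'(0)=D(B_1\|B_0)/D(A_1\|A_0)\to\infty$, so any sufficiently small $q>0$ works.
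\end{proof}

\begin{claim}\label{cl:idle}
Suppose that a channel, a weight $\alpha$ and positive laws $Q_Y,Q_Z$ satisfy $F\le M$ for all $(U,V,X)$, where $M\geq0$. Form a new channel as follows. Its {\em active} inputs are triples $(E_1,E_2,X)$, with link symbols $E_1,E_2\in\{1,\dots,a\}$, and they produce $Y'=(E_1,Y)$ and $Z'=(E_2,Z)$. One further {\em idle} input produces outputs with laws $Q_Y'={\rm unif}\times Q_Y$ and $Q_Z'={\rm unif}\times Q_Z$. Let $F'$ be the functional with these reference laws, and let $\delta$ be the probability of an active input. For each $\eps>0$ and all large $a$, every joint law satisfies
$$F'\le\delta(2\log a+M+\eps).$$
\end{claim}

\begin{proof}
Let $S$ indicate an active input, and let $b\geq1$ bound all the ratios $A_x/Q_Y$ and $B_x/Q_Z$. Put $\delta_0=1/(4b^2)$. We always have
\begin{equation}\label{eq:crude}
F'\le\E D(P_{Y'|U}\|Q_Y')+\E D(P_{Z'|V}\|Q_Z')-I(U;V).
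\end{equation}
In particular $F'\le0$ when $\delta=0$.

{\em The case $0<\delta\le\delta_0$.} Put $s_U=\p(S=1|U)$ and $s_V=\p(S=1|V)$. The density of $P_{Y'|U}$ relative to $Q_Y'$ is $1-s_U+s_Ur$, where $r\le ab$ is a density. Jensen's inequality gives $D(P_{Y'|U}\|Q_Y')\le s_U\log(1+s_Uab)$, and similarly for $V$. The variational formula for divergence, with test function $\log(1+s_Us_V/\delta)$, gives $I(U;V)\ge\E[S\log(1+s_Us_V/\delta)]-\delta$. By \eqref{eq:crude},
$$F'\le\delta+\E\Big[S\log\frac{(1+s_Uab)(1+s_Vab)}{1+s_Us_V/\delta}\Big]\le\delta\big[1+\log(1+2ab+\delta a^2b^2)\big].$$
For large $a$ this is at most $2\delta\log a$.

{\em The case $\delta>\delta_0$.} Let $F_1'$ be the functional conditioned on $S=1$. Conditioned on $S=0$ the functional is nonpositive. The chain rule, together with $\bar\alpha I(S;Y')+\alpha I(S;Z')\le H(S)$, gives
\begin{equation}\label{eq:genie}
F'\le\delta F_1'+H(S|U,Y')+H(S|V,Z').
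\end{equation}
We bound $F_1'$ in two ways, with all quantities conditioned on $S=1$.

First, let $F$ be evaluated at the auxiliary variables $(U,E_1)$ and $(V,E_2)$. Then
\begin{align*}
F_1'={}&F+\log a+\bar\alpha H(E_1|Y)+\alpha H(E_2|Z)\\
&+I(U,E_1;V,E_2)-I(U;V)-H(E_1|U)-H(E_2|V).
\end{align*}
The second line is nonpositive, so $F_1'\le2\log a+M$. Second, \eqref{eq:crude} gives $F_1'\le2\log(ab)-H_1$, where $H_1=H(E_1|U,S=1)+H(E_2|V,S=1)$.

If $H_1\ge2\log b+2/\delta_0$, the second bound and \eqref{eq:genie} give $F'\le2\delta\log a$. Otherwise $H_1$ is bounded independently of $a$. For each $u$, list the at most $\sqrt a$ symbols $j$ with $\p(E_1=j|u,S=1)\ge a^{-1/2}$. Given $S=1$, the first coordinate of $Y'$ misses the list with probability at most $2H_1/\log a$. Given $S=0$, it lies in the list with probability at most $a^{-1/2}$. So $H(S|U,Y')\to0$ uniformly as $a\to\infty$, and likewise $H(S|V,Z')\to0$. For large $a$ their sum is at most $\eps\delta_0$. The first bound and \eqref{eq:genie} complete the proof.
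\end{proof}

\end{document}
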